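# Graph Logics with Word Equations: A Dichotomy for Data Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which comparisons between paths a graph query can make without losing tractable evaluation. Equality, prefix, suffix, subword and concatenation can all be written as word equations. Evaluating a fixed query with such comparisons amounts to testing whether the solution set of a fixed system of equations meets a recognizable relation. Some sufficient conditions for tractability and some hard examples were known.

We classify all systems of word equations, with arbitrary constants and regular constraints. If the solution set has a simple explicit description, which we call *flat*, the problem is in NLogSpace. In every other case it is NP-hard. For systems without constants and constraints, the hard cases are PSpace-complete. The main step is a structure theorem: a system that is not flat can force arbitrarily many copies of one unbounded exponent to be equal. For patterns of subword or subsequence comparisons we give an explicit criterion, namely that the Hasse diagram of the pattern is a forest.

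## 1. Introduction

The question behind this paper comes from query languages for graph databases. Their common core is the class of *conjunctive regular path queries* (CRPQs), which ask for paths whose labels belong to given regular languages. Queries are small and graphs are large, so the relevant cost is *data complexity*, in which the query is fixed. For CRPQs it is NLogSpace.

Many applications also need to compare paths with each other. Comparisons by synchronous automata preserve the NLogSpace bound [4], but do not include suffix, subword or subsequence. Barceló, Figueira and Libkin [3] reduced the evaluation of CRPQs with these relations to an *intersection problem* with recognizable relations. They proved that acyclic patterns of comparisons are tractable, and left unrestricted subword comparisons open. Barceló and Muñoz [5] showed the latter decidable, by writing "$x$ is a subword of $y$" as the word equation $y=uxv$. They also showed that some fixed queries with subword or subsequence comparisons are intractable.

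These results do not tell us *which* comparisons are tractable. It is natural to ask this for all comparisons given by word equations, and the answer is not visible from the shape of the equations. Consider $xy=yx$. Finding a solution accepted by two given automata is PSpace-complete. If the query also requires $x,y\in a^*$, the problem is in NLogSpace. If instead it requires $y\in a^*b$, the problem is NP-complete.

The same question arises in string solving. Word equations with regular constraints are solvable in PSpace [7, 16], and much work concerns syntactic fragments, such as straight-line and chain-free constraints [1, 15]. Anderson et al. [2] settled particular cases, including the problem whether an automaton accepts a power. To our knowledge, no classification of all fixed equations was known.

**Summary of results.** We prove that for every fixed system of word equations with regular constraints, the intersection problem is in NLogSpace or NP-hard (Theorem 3.1). The tractable side consists of the *flat* relations. These are finite unions of relations in which each component is an explicit concatenation of fixed words and images of independent parameters. Thus, unless P = NP, a system is tractable only when its equations can be eliminated altogether. For systems without constants and constraints, the alternative is NLogSpace or PSpace-complete (Theorem 3.2).

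We also classify the generalized intersection problem of [3] for subword and subsequence, for every fixed pattern of comparisons (Theorem 7.1). The acyclicity condition of [3] turns out to be necessary for tractability, once equal variables are merged and implied comparisons are removed.

We use several known ideas:

- the graph of positions of a solution, and the fact that factors which never meet a boundary between variables can be replaced [12, 17];
- the linear equations satisfied by the exponents in a solution [6, 13];
- a discrete form of Gaboriau's removal of redundant generators from a system of isometries [9].

Our insertions of powers resemble Dehn twists. Pumping of solutions was studied for quadratic equations in [8]. Here we need more than a factor that can be pumped. We need many copies of it that can *only be pumped together*, in a solution of polynomial length, and we must find them in every system that is not flat.

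**Organization.** Section 2 fixes notation, and Section 3 states the problem and the main theorems. Section 4 transfers them to graph queries. Section 5 identifies a source of hardness, and Section 6 shows that all systems without it are flat. Section 7 treats subword and subsequence.

## 2. Preliminaries

**Words and periods.** The alphabet $\Sigma$ is finite and contains two letters $a,b$. A *window* of a word $T$ is an interval $[i..j]$ of positions. It *spells* the corresponding factor. Its *frame* is $[i-1..j+1]$, if this is a window.

The *point* $c\in\{0,\dots,|T|\}$ lies between positions $c$ and $c+1$. The window $[i..j]$ *crosses* $c$ if $i\le c<j$, and *touches* $c$ if $i-1\le c\le j$. So a window touches a point iff its frame crosses it.

By the theorem of Fine and Wilf, a word of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$. If $w$ is primitive, two occurrences of $ww$ start at least $|w|$ apart.

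A *run of period $p$* is a window of length at least $4p$ that has least period $p$ and cannot be extended with that period. Two runs of period $p$ share fewer than $p$ positions. Hence **at most two runs of a given period touch any point**.

**Finite monoids.** For a finite monoid $M$, we fix $\omega\ge1$ such that all $\omega$th powers are idempotent. Finite monoids are *stable*: $x\in MxyM$ implies $x\in xyM$, and $y\in MxyM$ implies $y\in Mxy$.

**Word equations.** A *system* $E$ consists of finitely many equations between words over $\Sigma\cup\{x_1,\dots,x_m\}$, and of regular constraints $x_i\in L_i$. A *solution* is a substitution $\sigma$ of words for the variables that satisfies all of them. The solutions form a relation $\mathrm{Sol}(E)\subseteq(\Sigma^*)^m$. We call $E$ *pure* if it has no constants and no constraints.

**Known results.** Besides Dickson's Lemma, we use the following.

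- **(R1)** Solvability of word equations with constraints given by NFAs is in PSpace [7, 16].
- **(R2)** Nonemptiness of the intersection of given DFAs is PSpace-hard over two letters [14], and NP-hard over one letter [10, 19].
- **(R3)** A system of linear inequalities with a fixed number of unknowns and integer coefficients of absolute value $O(k)$ that has an integer solution has one with entries $k^{O(1)}$ [18, Chapter 17].
- **(R4)** Every Presburger-definable subset of $\mathbb N^d$ is a finite union of linear sets [11].

## 3. The intersection problem

For a fixed relation $S\subseteq(\Sigma^*)^m$ we consider the following problem.

> **Problem:** $\mathrm{Int}(S)$
> **Input:** NFAs $\mathcal A_1,\dots,\mathcal A_m$ over $\Sigma$
> **Question:** is $(\mathcal L(\mathcal A_1)\times\dots\times\mathcal L(\mathcal A_m))\cap S\neq\emptyset$?

Recognizable relations are finite unions of such products, so this is the intersection problem of [3] for $S$ and recognizable relations.

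A relation is **flat** if it is a finite union of relations of the form
$$\{(t_1(\bar z),\dots,t_m(\bar z))\mid z_1\in K_1,\dots,z_k\in K_k\},$$
where the $K_j$ are regular languages, and each $t_i$ is a concatenation of fixed words and of terms $h(z_j)$ with $h$ a morphism. For instance, the solution sets of $y=xuxv$ and of $abx=xba$ are flat.

**Theorem 3.1.** *Let $E$ be a system of word equations with regular constraints, and let $S=\mathrm{Sol}(E)$.*

1. *If $S$ is flat, then $\mathrm{Int}(S)$ is in NLogSpace.*
2. *Otherwise $\mathrm{Int}(S)$ is NP-hard, and in PSpace.*

**Theorem 3.2.** *If $E$ is pure and $S=\mathrm{Sol}(E)$ is not flat, then $\mathrm{Int}(S)$ is PSpace-complete.*

Hardness is under polynomial-time many-one reductions.

The upper bounds are simple. Membership in PSpace is (R1). For flat $S$, guess a member of the union, and guess the states of each $\mathcal A_i$ between the factors of $t_i$. Check the fixed factors directly. Then guess each $z_j$ letter by letter, running an automaton for $K_j$ together with one NFA for every term in which $z_j$ occurs. Only a fixed number of states is stored at any time.

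The lower bounds are proved in Sections 5 and 6.

## 4. Graph logics and the intersection problem

A graph database is a finite directed graph with labeled edges. A CRPQ with comparisons $E$ is a formula
$$\varphi(\bar v)\ =\ \exists\bar y\ \Big(\bigwedge_{i=1}^m\big(u_i\xrightarrow{\ x_i:L_i\ }u_i'\big)\ \wedge\ \psi\ \wedge\ E(x_1,\dots,x_m)\Big).$$
The $i$th atom says that $x_i$ is the label of a path from $u_i$ to $u_i'$, and $L_i$ is the constraint on $x_i$ in $E$. The formula $\psi$ is a conjunction of further path atoms that take part in no comparison.

In the *anchored query* of $E$, the node variables $u_i,u_i'$ are distinct and quantified. Its formula $\psi$ says that $u_i$ has a loop labeled $\mathit{in}_i$ and $u_i'$ has a loop labeled $\mathit{out}_i$, where these labels are new.

**Theorem 4.1.** *If $\mathrm{Sol}(E)$ is flat, every CRPQ with comparisons $E$ has data complexity in NLogSpace. Otherwise the anchored query of $E$ is NP-hard in data complexity, and PSpace-complete if $E$ is pure.*

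*Proof.* We argue as in [3, Section 4]. To evaluate a fixed query, guess the nodes and check $\psi$. Then solve $\mathrm{Int}(\mathrm{Sol}(E))$, where $\mathcal A_i$ is the graph with initial state $u_i$ and final state $u_i'$.

Conversely, given NFAs, take their disjoint union and mark their initial and final states by the appropriate loops. The anchored query holds in this graph iff the intersection is nonempty. Now apply Theorems 3.1 and 3.2. ∎

## 5. The intersection problem: hard cases

### 5.1. Links

Two equations $U_1=V_1$ and $U_2=V_2$ have the same solutions as
$$U_1aU_2U_1bU_2=V_1aV_2V_1bV_2.$$
So we assume that $E$ has a single equation $U=V$, in which every variable occurs, and we put $n=|UV|$. We fix a morphism $\mu$ from $\Sigma^*$ onto a finite monoid $M$ that recognizes all the constraints. We call $\mu(v)$ the *value* of $v$, and write $v\equiv v'$ for equality of values. From now on, "bounded" and $O(\cdot)$ refer to constants that depend only on $E$.

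The *text* of a solution $\sigma$ is $T=\sigma(U)=\sigma(V)$. Each occurrence of a symbol in $U$ or $V$ with nonempty image occupies a window, its *block*. The points at which blocks begin or end are the *cuts*. There are at most $n$ cuts. The $t$th position of a block has *offset* $t$.

A *link* is a pair $(B,B')$ of blocks of consecutive occurrences of one variable in $UV$. There are fewer than $n$ links. Every position lies in two blocks, and every block is in at most two links.

A link *joins* two windows if they occupy the same offsets in its two blocks. Windows connected by a sequence of such steps are *linked*, and the resulting equivalence classes are called *classes*. Linked windows spell the same word. The classes depend only on the lengths $|\sigma(x)|$. We use the same terms for systems of several equations, with one text per equation.

To build new solutions, we change the text and carry the cuts along. The result is a solution if the constants are intact, the two blocks of each link remain equal, and all blocks keep their values.

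### 5.2. Resizing powers

Let $w$ be primitive. A *chain* in a word is a maximal sequence of occurrences of $ww$, each starting $|w|$ letters after the previous one. Its *exponent* $k\ge1$ is the number of occurrences, so it spells $w^{k+1}$.

We may give a chain any other positive exponent by inserting or deleting copies of $w$. This does not affect the other chains, because a window of length $2|w|$ that is not inside the chain sees only a prefix or suffix of $ww$ in it.

A *resizing* of $\sigma$ changes the exponents of the chains of the words $\sigma(x)$, subject to two conditions. Exponents below $\omega$ are unchanged. The others stay at least $\omega$ and keep their residues modulo $\omega$. A resizing preserves values.

**Lemma 5.1.** *There is a system $E_w$ of equations over one letter $g$, with one unknown for each chain of each $\sigma(x)$ and one equation for each chain of $T$, such that:*

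1. *A resizing is a solution of $E$ iff its exponents, read as words in $g^*$, solve $E_w$. In that case the positions of the solution of $E_w$ correspond to the occurrences of $ww$ in the new text, and this correspondence preserves classes.*
2. *The equations that are not of the form $y=y'$ have total length at most $8n$.*

*Proof.* For a chain of $T$, list in order the chains of blocks of $U$ that it contains, and write $g$ for each occurrence of $ww$ that lies in no block of $U$. This is the left side of its equation. The right side is obtained in the same way from $V$.

A resizing $\sigma'$ turns $T$ into $\sigma'(U)$ by giving each chain the length of its left side as exponent, and likewise for $V$. This proves (1).

At most two occurrences of $ww$ cross a cut, so there are at most $2n$ letters $g$ in all. Two unknowns on the same side are separated by a $g$. This proves (2). ∎

The *core* of $E_w$ is obtained by using the equations $y=y'$ to identify unknowns, and then discarding those equations. We attach to it the resizing conditions of the unknowns that still occur. Up to renaming, **only finitely many cores arise** from all $\sigma$ and $w$. This gives two constants.

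The first is $\kappa\ge\max(4,\omega+1)$. We choose it so that $\kappa-1$ exceeds all values of those unknowns of cores that take only finitely many values.

Suppose that an unknown $y$ of $E_w$ has exponent at least $\kappa-1$ in $\sigma$. Then there is a vector $d\ge0$ with $d_y>0$ such that, for every $t\in\mathbb N$, adding $td$ to the exponents gives a resizing that solves $E$. If $y$ occurs in the core, take the difference of two comparable solutions supplied by Dickson's Lemma. Otherwise, put $\omega$ on the unknowns identified with $y$, and $0$ elsewhere. A finite table suffices to compute $d$.

The second constant is $\Lambda\ge2$. We choose it larger than all classes of positions in those cores whose solutions have classes of bounded size.

A **counter** is a word spelled by the frame of a run whose length is at least $\kappa$ times its period. An example is $ba^\kappa b$. We say that $E$ **copies counters** if, for every $k$, some solution has a class of at least $k$ windows that spell a counter.

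### 5.3. Short witnesses

**Lemma 5.2.** *If $E$ copies counters, a solution with $k$ linked counters can be computed in time polynomial in $k$.*

*Proof.* Put $k'=nk+1$, and take a solution with $k'$ linked occurrences of a counter $f$. Among its classes with at least $k'$ members whose word begins with $f$, choose a class $\mathcal C$ whose word $f'$ is longest.

Extend all members of $\mathcal C$ by one letter to the right, where possible. This destroys at most one joined pair per link. So $\mathcal C$ falls into at most $n$ parts, each of size less than $k'$. Hence $k'\le|\mathcal C|\le nk'$.

Call $\mathcal C$ *crowded* if $\Lambda$ of its members start within distance $|f'|/2$ of each other.

*Case 1: for some $k$, the class $\mathcal C$ is crowded.* We fix that solution once and for all. Let $p\le|f'|/2$ be the least period of $f'$, and let $w$ be its prefix of length $p$. By Fine and Wilf, the $\Lambda$ members begin with occurrences of $ww$ that belong to one chain.

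The counter $f$ is a prefix of $ww$. Otherwise its run would have length at least $2p-1$ and period $p$. The least period $p_0$ of that run would be smaller than $p$, since $f$ has period $p$ but not $p_0$. Fine and Wilf would then contradict the primitivity of $w$.

The $\Lambda$ linked occurrences have different indices in their chain. Equations $y=y'$ preserve the index, so these occurrences give $\Lambda$ linked positions in the core of $E_w$. By the choice of $\Lambda$, this core has solutions with arbitrarily large classes.

For any $k$, choose $k$ positions in such a solution, connected by a tree of joined pairs. Each position equals the root plus fewer than $k$ displacements of links. Each displacement is an affine function of the exponents with bounded coefficients. The following are therefore linear conditions with coefficients $O(k)$:

- the core holds;
- each pair of the tree lies inside its blocks;
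- the positions in each text keep their strict order.

The unknowns are the root, the exponents, and the quotients of the exponents by $\omega$. Their number is bounded. By (R3), the core has a solution of size $k^{O(1)}$ with $k$ linked positions, and exhaustive search finds one. By Lemma 5.1, the corresponding resizing has $k$ linked occurrences of $ww$, and hence of $f$.

*Case 2: $\mathcal C$ is never crowded.* Then fewer than $2\Lambda$ members cross any cut. Let the members start at $p_1<\dots<p_\ell$, and define the *gaps* $\gamma_i=T[p_i..p_{i+1}-1]$ for $i<\ell$. If a block of $x$ contains exactly the members $i,\dots,j$, then
$$\sigma(x)=\alpha_x\,\gamma_i\cdots\gamma_{j-1}\,\beta_x,\qquad\text{where $\beta_x$ begins with $f'$.}$$
This factorization is the same for all blocks of $x$.

Regard gap words as letters, with their values in $M$. In the word $\gamma_1\cdots\gamma_{\ell-1}$, replace the factor $\gamma_i\cdots\gamma_{j-1}$ of each such block of $U$ by its variable. Call the result $U'$, and define $V'$ likewise. Let $E'$ be the equation $U'=V'$, with the constraint that each variable has the value of the factor it replaced.

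The gap sequence is the text of a solution of $E'$ of length less than $nk'$. Joined members give joined gaps, except for the last member in each link. So this solution has at most $n$ classes of positions, and one of them has at least $k$ elements.

In particular, $E'$ has at most $n$ letters. Its length is bounded, since boundedly many members cross cuts. So finitely many systems $E'$ arise, up to renaming letters. For each of them, fix one solution of $E$ from which it arises.

Let $\tau$ be any solution of $E'$, and let $h$ replace its letters by the fixed gap words. Put $\sigma_\tau(x)=\alpha_x\,h(\tau(x))\,\beta_x$, leaving the other variables unchanged. Then
$$\sigma_\tau(U)=T[1..p_1-1]\;h(\tau(U'))\;T[p_\ell..|T|],$$
and likewise for $V$. So $\sigma_\tau$ solves $E$.

For every gap word $\gamma$, the word $\gamma f'$ begins with $f'$. Hence each letter of $\tau(x)$ starts an occurrence of $f'$ inside $\sigma_\tau(x)$, and linked positions give linked occurrences.

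It remains to find $\tau$. For each of the finitely many $E'$, try all length vectors with entries less than $nk'$. For those with at most $n$ classes, one of size at least $k$, try all assignments of letters to classes. This takes polynomial time, and we have shown that it succeeds. ∎

### 5.4. The reductions

**Proposition 5.3.** *If $E$ copies counters, then $\mathrm{Int}(\mathrm{Sol}(E))$ is NP-hard. If moreover $E$ was obtained from a pure system, it is PSpace-hard.*

*Proof.* Given unary DFAs $\mathcal B_1,\dots,\mathcal B_k$, compute a solution $\sigma$ with $nk$ linked counters. Let $w$ be the first period of the run in the counter.

Each member of the class contains a complete chain of exponent at least $\kappa-1$. When the member lies in a block, one side of the equation of that chain is a single unknown. Let $Y$ be the set of these unknowns. Then $|Y|\ge k$. Since the members are linked, $E_w$ forces all unknowns in $Y$ to be equal.

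Choose distinct $y_1,\dots,y_k\in Y$, and a vector $d$ as in Section 5.2 with $d_{y_1}>0$. Necessarily $d_{y_1}=\dots=d_{y_k}$.

The NFA for $x$ accepts the words obtained from $\sigma(x)$ by adding $t_yd_y$ to the exponent of each chain $y$. The numbers $t_y\ge0$ are chosen independently, except that $t_{y_j}$ must be accepted by $\mathcal B_j$. These NFAs have polynomial size.

If all the $\mathcal B_j$ accept $t$, taking $t_y=t$ for all $y$ gives an accepted solution. Conversely, an accepted solution satisfies $E_w$, so $t_{y_1}=\dots=t_{y_k}$, and all the $\mathcal B_j$ accept this number. NP-hardness follows from (R2).

Now let the system be pure, and let the $\mathcal B_j$ be DFAs over $\{0,1\}$. The same $\sigma$ has $k$ distinct positions of variables that are linked. The NFA for $x$ accepts concatenations of $|\sigma(x)|$ factors from $\{0,1\}^*\#$. The factor at the $j$th chosen position must belong to $\mathcal L(\mathcal B_j)\#$.

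An equation of the pure system holds iff its sides agree factor by factor. So in any accepted solution, linked positions carry equal factors. Conversely, using one factor everywhere gives a solution. An injective morphism into $\Sigma^*$ completes the reduction. ∎

For example, $xy=yx$ with $y\in a^*b$ copies counters: take $y=a^\kappa b$ and $x=y^j$. This problem is also in NP, since one can guess $|y|$ in binary and compute with Boolean matrices. So both NP-complete and PSpace-complete cases occur.

## 6. The intersection problem: tractable cases

The next result, with Proposition 5.3, proves Theorems 3.1 and 3.2.

**Theorem 6.1.** *If $E$ does not copy counters, then $\mathrm{Sol}(E)$ is flat.*

The proof has four phases. We first remove the freely replaceable factors of a solution. We then find a scale at which its links form a forest. Next we show that certain configurations in this forest would let us insert many linked counters. Finally, a forest without those configurations is too small to support a long aperiodic part of the text.

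Throughout, $N$ is such that every class of counters has fewer than $N$ members.

### 6.1. Reduced solutions

An element of $M$ is *rich* if it is the value of a word that contains a counter. Rich elements form an ideal. For every rich element we add infinitely many *fresh letters* with that value, and we now allow solutions to use them.

Substituting words of the same values for fresh letters gives an ordinary solution, and linked windows remain linked. We can choose these words to contain counters. Hence:

> **(∗)** Every class whose word contains a counter or a fresh letter has fewer than $N$ members.

A class of windows of length at least two is *free* if no member crosses a cut.

The members of a free class are disjoint. Indeed, let $A$ be the set of their first positions. For each $d$ smaller than their length, $A+d$ is a class of positions. An overlap would give $A=A+d$ for some $d>0$, which is impossible. So we may replace all members by any one word of the same value.

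A solution is *reduced* if no free class has a rich value. By repeatedly replacing such classes with single fresh letters, we see that every solution arises from a reduced one by substituting words of the same values for fresh letters.

Fix a reduced solution with text $T$. Put $K=\max(2\kappa,\,2nN+2)$. A run is *long* if its length is at least $K$ times its period.

**Lemma 6.2.** *There are at most $2nN$ long runs, and they contain no fresh letters.*

*Proof.* Every class of counters has a member that crosses a cut. At most two occurrences of a given counter cross each cut. So by (∗), each counter occurs fewer than $2nN$ times.

A long run that touches a cut has at least half of its length on one side of that cut. Suppose that two long runs, of periods $p\le q$, use the same side of the same cut. They share at least $Kp/2\ge\kappa p$ positions, so $p<q$.

Let $w$ be a period word of the second run. In the bi-infinite repetition of $w$, factors of period $p$ are shorter than $p+q$. So the shared part extends there to a counter of length at most $2q$. This counter occurs at least $K-2\ge2nN$ times in the second run, a contradiction.

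Thus at most $2n$ long runs touch cuts. The frame of any other long run is linked to the frame of one of these. This gives the bound $2nN$.

Each class of windows of length two that begin with a fresh letter has a member that crosses a cut. There are at most $n$ such classes. So fresh letters occur at most $nN<K$ times in all, and cannot occur in a long run. ∎

The *landmarks* are the cuts and the end points of long runs. Their number is bounded. Put $r_0=2(K+2)|M|$.

**Lemma 6.3.** *If a window has length at least $r_0$ and has no period at most $|M|$, then some member of its class crosses a landmark.*

*Proof.* We may assume that the class is free. Its word $v$ is then over $\Sigma$, and its value is not rich. Write $v=v_1yv_2$ with $1\le|y|\le|M|$, $v_1y\equiv v_1$ and $|v_1|,|v_2|\ge K|M|$.

The word $v_1y^\kappa v_2$ has the same value as $v$, so it contains no counter. The run around $y^\kappa$ therefore reaches one of its ends. Thus $v_1$ or $v_2$ has a period at most $|M|$, and lies in a long run of $T$ with such a period. The window is not contained in that run, so it crosses one of its end points. ∎

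### 6.2. Choosing a scale

For a link $\lambda=(B,B')$, the *edge* $(\lambda,t)$ connects the positions at offset $t$ in $B$ and $B'$. We call these its *first* and *second* ends. Let $G_s$ be the graph on the positions of $T$ formed by the edges of offset at least $s$. Two positions $p,p'\ge s$ are connected in $G_s$ iff the windows of length $s$ ending at them are linked. We call these windows their *$s$-windows*.

Order the edges by decreasing offset, breaking ties by a fixed order of the links. An edge is *redundant* if earlier edges connect its ends. Shifting a connecting path to the left shows that if $(\lambda,t)$ is redundant and $t>1$, then so is $(\lambda,t-1)$. The *threshold* of $\lambda$ is its largest redundant offset, or $0$ if there is none.

For $\nu\in M$, a window spelling $v$ is *$\nu$-safe* if $\nu\in M\mu(v)M$. Subwindows of $\nu$-safe windows are $\nu$-safe. A *region* is a window that is maximal $\nu$-safe for some $\nu$.

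At most $|M|^2$ regions touch a given point $c$. Indeed, two maximal $\nu$-safe windows that touch $c$ must have different values to the left of $c$. Otherwise their union would be $\nu$-safe.

Put $N'=2nK+(8nK+2)NK$. The following numbers are *critical*:

- the thresholds of links and the periods of long runs;
- the lengths of regions that touch a landmark;
- the absolute values of sums of at most $N'$ differences of landmarks (these include the lengths of blocks).

There are boundedly many critical numbers. Fix in advance a sequence with $r_1\ge r_0$ and $r_{i+1}>2Kr_i^2$. For one of its first boundedly many terms $r$, and for $R=r^2$,
$$\text{no critical number lies in }[r/K,\ 2R].$$
We fix this $r$. All constants in Sections 6.2–6.4 are independent of $r$, so we may take $r_1$ as large as they require.

Let $P$ be the set of positions $p\ge r$ whose $r$-window has no period at most $r/K$. A position $p\ge r$ is outside $P$ iff its $r$-window lies in a long run of such a period. So $P$ is a union of boundedly many intervals. It is also a union of components of $G_r$.

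Our goal is to show that $P$ contains no $R$ consecutive positions.

**Lemma 6.4.** *Let $r\le\rho\le R$. If a window of length $\rho$ contains the $r$-window of a position of $P$, then any two occurrences of its word start more than $\rho/K$ apart.*

*Proof.* Otherwise the window lies in a long run of period at most $R$. That period is critical, and hence smaller than $r/K$. This contradicts the definition of $P$. ∎

By the choice of $r$, each link is of one of three kinds:

- *short*: its blocks have length less than $r$;
- *redundant*: its threshold exceeds $2R$;
- *effective*: its blocks have length greater than $2R$, and its threshold is less than $r$.

Let $G$ consist of $G_R$ and the edges of effective links with offsets in $[r,R)$. **Each of the latter edges is a bridge of $G$**, since the last edge of a cycle through it would be redundant.

The omitted edges are recovered as follows. If group elements $h_\lambda$ are assigned to the links, the *product* of a walk multiplies $h_\lambda$ for each step from a first end to a second end, and $h_\lambda^{-1}$ for each step back.

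**Lemma 6.5.** *For every edge $(\lambda,t)$ of a redundant link with $r\le t<R$, there is a walk in $G$ from its first end to its second end, its* bypass, *such that:*

1. *every edge of the walk is followed by at least $R$ positions in its blocks;*
2. *for every assignment under which all closed walks of $G_R$ have product $1$, the bypass has product $h_\lambda$.*

*Proof.* We use induction on the order of edges. Earlier edges connect the ends of $(\lambda,2R)$. They form a path in $G_R$, whose product is $h_\lambda$.

Shift this path left by $2R-t>R$. The shifted edges satisfy (1), precede $(\lambda,t)$, and have the same product. Replace those that are not in $G$ by their bypasses. ∎

So $G$ and $G_r$ have the same components. By Lemma 6.3, we get:

> **(∗∗)** Every component of $G$ inside $P$ contains a position $p$ with $1\le p-c<r$ for some landmark $c$.

A position $p$ is *fixed* if $p\notin P$, or if $p-c\in[1,2r]\cup[R-r,R]$ for some landmark $c$. The fixed positions form boundedly many intervals, and $O(r)$ of them lie in $P$.

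A *middle edge* is an edge of an effective link with offset in $(2r,R-r)$ and with ends in $P$. Every other edge of $G$ outside $G_R$ has both ends fixed.

**Lemma 6.6.** *The middle edges can be partitioned into boundedly many* segments, *each consisting of edges of one link with consecutive offsets, such that:*

1. *Let $s<s'$ be offsets in a segment. Let $v,v'$ be the words of the $r$-windows at these offsets, and let $u$ be the word at offsets $s+1,\dots,s'$. Then $\mu(v),\mu(v')\in M\mu(vu)M$.*
2. *If a redundant link $\lambda$ has a position of $P$ at an offset in $(2r,R)$, then the bypass of $(\lambda,r)$ uses no edge of a segment other than its first edge.*

*Proof.* Start with the maximal intervals of middle edges, of which there are boundedly many. We subdivide them at boundedly many places.

For (1), let $W$ be a region that contains the $r$-window of a position of $P$. Either $W$ touches a landmark, or Lemma 6.3 applied to its frame gives a region of the same length that does. So $|W|$ is critical, and hence $|W|>2R$.

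At most $2|M|^2$ regions longer than $2R$ meet the first $R$ positions of a block, since each touches an end point of that stretch. For each of them, the offsets whose $r$-windows it contains form an interval. Subdivide at the ends of these intervals.

Now a maximal $\mu(v)$-safe window containing the first $r$-window also contains the second, and so contains $vu$. The same holds for $v'$. This proves (1).

For (2), let $y$ be the word at offsets $r+1,\dots,r+R$ of $\lambda$. By Lemma 6.5(1), every position on the bypass is followed by $y$. Lemma 6.4 applies to $y$, so the bypass uses at most $K$ middle edges of each link. Start a new segment at each of these edges. ∎

### 6.3. Inserting powers

Deleting a middle edge splits its component of $G$ into a *first side* and a *second side*. A side without fixed positions is a *cap* of the edge. By (∗∗), an edge has at most one cap. An edge without a cap is a *trunk edge*. A middle edge that lies inside a cap has a cap itself.

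Let $e,e'$ be distinct edges of one segment. We consider two configurations.

- A *twist* is a connected set $C=C'$ without fixed positions, whose only boundary edges in $G$ are $e$ and $e'$, and which contains the first end of one of them and the second end of the other.
- A *pair of opposite caps* consists of caps $C$ of $e$ and $C'$ of $e'$, one a first side and the other a second side.

In both, we require that no edge of the segment strictly between $e$ and $e'$ has an end in $C\cup C'$.

**Lemma 6.7.** *In either configuration, $|C|,|C'|\le N'$.*

*Proof.* Let $e,e'$ have offsets $s<s'$, and take $v,v',u$ as in Lemma 6.6. The word $vu$ begins with $v$ and ends with $v'$. By stability there are words $z,t$ with $vuz\equiv v$ and $v'\equiv tvu$. It follows that $v'zu\equiv v'$.

If $e$ and $e'$ lie in one component, then $v=v'$. So $v\equiv t^\omega vu^\omega$, which gives $vu^\omega\equiv v$, and we take $z=u^{\omega-1}$. Otherwise we take $|z|<|M|$. Put
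$$\alpha=(uz)^\kappa,\qquad\beta=(zu)^\kappa.$$
Then $\alpha u=u\beta$, $v\alpha\equiv v$ and $v'\beta\equiv v'$.

Insert $\alpha$ after every position of $C$. For opposite caps, also insert $\beta$ after every position of $C'$. An inserted word belongs to the blocks of the position it follows. If $C$ and $C'$ meet, then $\alpha=\beta$ is a power of $u$, so the order of insertion does not matter.

*Claim 1: the new text is the text of a solution.*

Nothing is inserted at an offset of at most $2r$. So constants and short links are unaffected. Every position of $C$ has $r$-window $v$, and every position of $C'$ has $r$-window $v'$. Performing the insertions from right to left shows that all blocks keep their values.

Call an original edge *tight* if, in the two new blocks, the suffixes that begin at its ends are equal. It suffices to show that $(\lambda,r)$ is tight for every link $\lambda$ that is not short.

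The same word is inserted at both ends of every edge of $G$ other than $e,e'$. In the link of $e$, consider the part from just after the letter at offset $s$ through the insertion at offset $s'$. In the two blocks it reads
$$\gamma\,\alpha u\,\gamma'\qquad\text{and}\qquad\gamma\,u\beta\,\gamma'.$$
Here $\gamma$ and $\gamma'$ are the insertions common to both ends of $e$ and of $e'$, which arise only for nested caps. The two words are equal. So all edges of $G$ are tight, except possibly those of this segment with offsets in $(s,s']$. This settles the effective links.

Let $\lambda$ be redundant. If it has no position of $P$ at an offset in $(2r,R)$, then nothing is inserted below offset $R$, and we are done. Otherwise, by Lemma 6.6(2), all edges of the bypass of $(\lambda,r)$ are tight.

We now compute in the free group. For an original position $p$, let $\Phi(p)$ be the suffix of the new text that starts at $p$. To each link $\lambda'=(B,B')$ assign $h_{\lambda'}=X^{-1}X'$, where $X$ and $X'$ are the suffixes following the new $B$ and $B'$. An edge of $\lambda'$ with first end $p$ and second end $p'$ is tight iff $\Phi(p)h_{\lambda'}=\Phi(p')$.

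All edges of $G_R$ are tight, so its closed walks have product $1$. By Lemma 6.5(2), the bypass has product $h_\lambda$. Since its edges are tight, so is $(\lambda,r)$. This proves Claim 1.

Let $w$ be the primitive root of $\alpha$. Then $|w|\le2R$. For $p\in C$, the *run of $p$* is the run of period $|w|$ in the new text that contains the word inserted at $p$.

*Claim 2: at most $K$ positions of $C$ have the same run.*

If two positions have the same run, the new text between their insertions is a power of $w$. All insertions have lengths divisible by $|w|$, so the old text between the positions is also a power of $w$.

Suppose that $K+1$ positions have the same run. The old text between the first and the last is then a power of $w$ with exponent at least $K$. By Lemma 6.4 it is longer than $r$. So $|w|$ is the period of a long run, which gives $|w|<r/K$. But then the last position is not in $P$, a contradiction. This proves Claim 2.

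At most $2n$ runs of period $|w|$ touch cuts. Remove from $C$ the at most $2nK$ positions with these runs. If $e'$ lies inside $C$, remove that edge too. Degrees in $G$ are at most four, so at most $8nK+2$ connected parts remain.

Every remaining edge is tight, and joins two inserted words whose runs touch no cut. So it also joins the frames of those runs, which are counters. By (∗), each part has fewer than $N$ runs, and hence fewer than $NK$ positions. Thus $|C|\le N'$. The argument for $C'$ is the same. ∎

The choice of scale excludes the small configurations as well.

**Lemma 6.8.**

1. *There is no twist.*
2. *The caps of the edges of one segment are all first sides or all second sides.*
3. *The cap of an edge contains no edge of the same segment.*

*Proof.* (1) A twist contains a path of fewer than $N'$ edges from an end of $e$ to the opposite end of $e'$. So the difference of their offsets is a sum of at most $N'$ differences of cuts, and is critical. It is less than $R$, and by Lemma 6.4 it exceeds $r/K$. This is impossible.

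(2) Otherwise choose edges $e,e'$ with caps $C,C'$ of different kinds, at offsets $s<s'$ as close as possible. The edges between them are trunk edges, so they have no end in a cap. By Lemma 6.7, $|C|\le N'$.

For $p\in C$ and a landmark $c$, we therefore have $p-c=s+\delta$ with $|\delta|$ critical. So $|\delta|<r/K$ or $|\delta|>2R$. Since $s,s'\in(2r,R-r)$, the numbers $s+\delta$ and $s'+\delta$ lie in the same one of the intervals
$$(-\infty,0),\qquad(r,R),\qquad(2R,\infty).$$

Hence the shift by $s'-s$ keeps each position of $C$ in the same blocks, with its offsets on the same side of $r$ and of $R$. The only boundary edge of the shifted set is therefore $e'$. Its union with $C'$ has no boundary edge, and so contains the component of $e'$. But it contains no position at distance $1,\dots,r-1$ after a landmark. This contradicts (∗∗).

(3) Suppose that the cap $C'$ of $e'$ contains edges of the same segment, and let $e$ be one whose offset is closest to that of $e'$. Then $e$ has a cap $C\subset C'$, of the same kind by (2). The set $C'\setminus C$ is a twist, contrary to (1). ∎

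### 6.4. Counting the forest

**Lemma 6.9.** *If $r$ is large enough, $P$ contains no $R$ consecutive positions.*

*Proof.* Let $q$ be the number of segments. Two caps that share a position are nested. So by Lemma 6.8(3), each position lies in at most $q$ caps.

*Lanes.* A *lane* is a maximal interval of trunk edges in a segment. We show that there are boundedly many lanes.

Suppose that an edge has a cap $C$, and that the next edge of its segment is a trunk edge. Then $C$ contains the last position of a maximal interval of non-fixed positions. Otherwise $C+1$ would contain no fixed position, and would have the next edge as its only boundary edge, giving that edge a cap. There are boundedly many such last positions, each in at most $q$ caps. So the number $q'$ of lanes is bounded.

*Corridors.* The components of $G_R$ inside $P$ will be called *nodes*. With the middle edges they form a forest. A node is *fixed* if it contains a fixed position. There are $O(r)$ fixed nodes.

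By (∗∗), and because the edges of $G$ omitted from the forest have fixed ends, every tree has a fixed node. For the same reason, the trunk edges are exactly the edges on paths between fixed nodes. They therefore decompose into $O(r)$ paths, the *corridors*, whose inner nodes are not fixed and meet exactly two trunk edges.

*Along a corridor, the offsets in each lane are monotone.* Suppose that the corridor traverses two edges $e,e'$ of a lane in the same direction. The part of $G$ between them consists of inner nodes and of caps attached to those nodes. It would be a twist, unless the corridor, on its way from $e$ to $e'$, uses an edge of the lane whose offset lies between theirs.

Consequently, successive edges of a lane along the corridor have opposite directions. Of three successive ones, the first and third have the same direction, so the offset of the second lies between theirs. This is monotonicity.

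*Corridors have length $O(\log r)$.* Divide the offsets into ranges $[2^jr,2^{j+1}r)$. By monotonicity, a corridor splits into $O(\log r)$ paths on each of which every lane uses a single range.

On such a path, take a lane with the lowest range $[\rho,2\rho)$. All ends of edges of the path are connected in $G_\rho$, so their $\rho$-windows spell the same word. By Lemma 6.4, the path has at most $K$ edges of this lane. Deleting them leaves at most $K+1$ paths that use fewer lanes. By induction, the path has fewer than $(K+1)^{q'}$ edges.

So there are $O(r\log r)$ trunk edges.

*The number of nodes.* Distinct positions of one node have equal $R$-windows, and so are more than $R/K$ apart. Hence each node has degree at most $2nK$.

Walk from any node towards a fixed node, and stop on reaching a fixed node or an end of a trunk edge. Every edge traversed has a cap that contains the starting node. So the walk has at most $q$ steps. It follows that there are $O(r\log r)$ nodes.

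On the other hand, $\lfloor R/K\rfloor=\lfloor r^2/K\rfloor$ consecutive positions of $P$ would lie in distinct nodes. For large $r$ this is impossible. ∎

### 6.5. Proof of Theorem 6.1

The chosen $r$ is bounded. The set $P$ consists of boundedly many intervals, each shorter than $R$. Every other position is smaller than $r$, or lies in one of boundedly many long runs of period at most $r$. By Lemma 6.2, these runs contain no fresh letters.

So in every reduced solution, each $\sigma(x)$ is a product of boundedly many letters, possibly fresh, and of boundedly many powers of words over $\Sigma$ of bounded length. Up to the exponents and the names of fresh letters, only finitely many such shapes occur.

For one shape, the exponent vectors that give solutions form a Presburger-definable set. Indeed, lengths are linear in the exponents, the letter at a given position is determined by inequalities and congruences, and the value of a power is ultimately periodic in its exponent. By (R4), this set is a finite union of linear sets.

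For a linear set with parameters $t_j$, write
$$y^{c+\sum_jc_jt_j}=y^c\prod_jh_j(z_j),\qquad\text{where }z_j=a^{t_j}\in a^*\text{ and }h_j(a)=y^{c_j}.$$
Replace each fresh letter of value $\nu$ by a parameter ranging over $\mu^{-1}(\nu)$.

We obtain a flat relation. All its tuples are solutions. Every solution is among them, because it arises from a reduced solution by such a substitution. ∎

## 7. Subword and subsequence

We return to the generalized intersection problem of [3]. Let $\preceq$ be the subword (factor) relation and $\sqsubseteq$ the subsequence relation. For one of these relations and a fixed pattern $I\subseteq\{1,\dots,m\}^2$, we are given $m$ NFAs. We ask for accepted words $w_1,\dots,w_m$ such that $w_i$ is related to $w_j$ for all $(i,j)\in I$.

This problem needs its own argument. The auxiliary variables in $y=uxv$ cannot be constrained by the input, and subsequence is not given by word equations.

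Let $Q_I$ be the partial order obtained from the reflexive transitive closure of $I$ by merging equivalent indices. Its *Hasse diagram* is the undirected graph of its covering pairs.

**Theorem 7.1.** *If the Hasse diagram of $Q_I$ is a forest, the problem is in NLogSpace for both relations. Otherwise it is PSpace-complete for $\preceq$, and NP-complete for $\sqsubseteq$ provided that $|\Sigma|\ge3$.*

*Proof.* Both relations are partial orders. So we may merge equivalent indices, using product automata, and keep only the covering pairs. For a forest, the NLogSpace bound is that for fixed acyclic patterns in [3, Section 6.3].

The general upper bounds are known [3, 5]. For $\preceq$, use (R1). For $\sqsubseteq$, process the words in increasing order. In each word, mark embeddings of its predecessors, and remove loops of the automaton between marked positions. As $m$ is fixed, the resulting words have polynomial length.

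For hardness, we are given $k\ge2$ test languages and ask whether they share a word.

- For $\preceq$, the tests are DFAs over $\{0,1\}$, and a *cell* is a bracketed word $[v]$ with $v\in\{0,1\}^*$.
- For $\sqsubseteq$, the tests are the clauses of a formula in $\ell\ge1$ variables, and a cell is a word in $\{0,1\}^\ell$.

Write $Z$ for the language of cells. We use the four *short* shapes $Z^k$, $Z^k\#$, $\#Z^k$, $\#Z^k\#$, and one *long* shape. The long shape is $\#Z^{k+1}\#$ for $\preceq$, and $Z\#Z^{k-1}\#Z$ for $\sqsubseteq$.

If two related words have the same number of cells, their cells agree. If words of shapes $Z^k\#$ and $\#Z^k$ lie below a long word, then one of them has its first $k$ cells and the other has its last $k$ cells.

We assign shapes so that these two lists must be equal in some long word. All cells of that word are then equal, and its automaton applies the $j$th test to its $j$th cell.

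*Case 1: there are $x<y<x'$ and $x<y'<x'$ with $y,y'$ incomparable.* Assign shapes as follows:

- elements that are $\ge y$ and $\ge y'$ get the long shape;
- those that are only $\ge y$ get $Z^k\#$;
- those that are only $\ge y'$ get $\#Z^k$;
- all others get $Z^k$.

The words of $y$ and $y'$ have the same cells as that of $x$. So the two lists of $x'$ are equal.

*Case 2: every interval of $Q_I$ is a chain.* Choose a covering pair $p<q$ on a cycle. Let $D=\{x\mid x\le p\}$ and $F=\{x\mid x\ge q\}$. Among the remaining elements, let $A$ contain those that lie above an element of $D$, and let $B$ contain the rest.

An interval from $D$ to $F$ is a chain through $p$ and $q$. So it lies in $D\cup F$, and $(p,q)$ is the only covering pair from $D$ to $F$. It follows that every comparison between different parts goes from $D\cup B$ up to $A\cup F$.

Give $D$, $B$, $A$ the shapes $Z^k\#$, $\#Z^k$, $\#Z^k\#$, respectively, and give $F$ the long shape. The *content* of a short word is its list of cells. The content of a long word is the list that a word of shape $\#Z^k$ below it must have.

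Every covering pair other than $(p,q)$ forces equal contents. So the rest of the cycle gives $p$ and $q$ the same content. The pair $(p,q)$ forces this content to equal the other list of $q$.

In both cases, a solution yields a word that passes all tests. Conversely, using such a word in every cell satisfies all comparisons.

Finally, for $\preceq$ we encode the five letters as $ba^ib$ with $1\le i\le5$. This encoding preserves and reflects the subword relation. ∎

## 8. Conclusions

We have determined, assuming P ≠ NP, which systems of word equations can be intersected with recognizable relations in polynomial time. The table summarizes the results.

| Fixed comparison | In NLogSpace when | Otherwise |
|---|---|---|
| Word equations with constants and regular constraints | the solution set is flat | NP-hard, in PSpace |
| Pure word equations | the solution set is flat | PSpace-complete |
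| Pattern of subword comparisons | the Hasse diagram is a forest | PSpace-complete |
| Pattern of subsequence comparisons (three or more letters) | the Hasse diagram is a forest | NP-complete |

For language design, this means that every tractable system can be rewritten as a union of explicit concatenation patterns, and then evaluated by ordinary reachability.

Three questions remain open. First, our proof gives no algorithm that decides flatness, because it does not compute the constant $N$. Second, in the presence of constants or constraints, we do not know whether every hard case is NP-complete or PSpace-complete. Third, the lower bounds of Theorems 3.1 and 3.2 let the input constrain every variable independently. Hiding variables, or sharing end points between paths, can make a query easier. Theorem 7.1 handles hidden variables for subword patterns, but we have no classification of all projections of solution sets.
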